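\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\agr}{agr}
\DeclareMathOperator{\rank}{rank}

\title{Rainbow cliques in many-colored graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many rainbow copies of $K_s$ can an $r$-edge-colored complete graph contain?
For $s=r=3$ this is a question of Erd\H os and S\'os, and in general the maximum
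limiting density is called the anti-Ramsey multiplicity constant of $K_s$.
We determine this constant for every $s\ge4$ and infinitely many $r$.
More precisely, we prove an upper bound for all large $r$ that is attained exactly
when $r$ is the number of directions in an affine space over $\F_3$ (for $s=4$) or
over $\F_2$ (for $s\ge5$). The extremal colorings are iterated blow-ups of these
spaces. The proof combines a sum of squares inequality, a reconstruction of the
affine space, and a stability argument.
\end{abstract}

\section{Introduction}

Call an edge-colored graph \emph{rainbow} if no color appears on two of its edges.
For $s\ge3$ and $r\ge\binom s2$, let $F(n)=F_{s,r}(n)$ be the largest number of
rainbow copies of $K_s$ in an $r$-edge-colored $K_n$. By averaging,
$F(n)/\binom ns$ is non-increasing, and we put
\[
\rho(s,r)=\lim_{n\to\infty}F(n)\Big/\binom ns .
\]
Erd\H os and S\'os asked for $F_{3,3}(n)$, see~\cite{EH}, and Balogh, Hu,
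Lidick\'y, Pfender, Volec and Young~\cite{BHLPVY} showed that $\rho(3,3)=2/5$.
De Silva, Si, Tait, Tun\c{c}bilek, Yang and Young~\cite{DSTTYY} began the study of
the general question. They named $\rho(s,r)$ the \emph{anti-Ramsey multiplicity
constant} of $K_s$.

\begin{problem}\label{prob}
Determine $\rho(s,r)$ and the colorings that attain it.
\end{problem}

As far as we know, no value of $\rho(s,r)$ with $s\ge4$ has been determined. We solve
Problem~\ref{prob} for every $s\ge4$ and infinitely many $r$. The answer comes from
affine geometry over a field that depends on $s$. Throughout the paper,
\[
q=3,\quad \kappa=\frac{13}2\quad\text{if } s=4,
\qquad\qquad
q=2,\quad \kappa=\binom s2+\binom s4\quad\text{if } s\ge5 .
\]

\begin{construction}\label{constr}
A \emph{direction} of $A=\F_q^m$ is a set $[a]=\{a,-a\}$ with $a\ne0$. The
\emph{affine coloring} gives each pair $ab$ of distinct points the color $[a-b]$, so
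it uses $(q^m-1)/(q-1)$ colors. Replace the points by classes of equal size, and
color each pair that meets two classes like the corresponding pair of points. Repeat
this inside every class until the classes are single vertices. At each repetition,
any bijection between directions and colors may be used.
\end{construction}

A tuple $(X_1,\dots,X_s)\in A^s$ spans a rainbow $K_s$ in the affine coloring exactly
when it satisfies none of the \emph{relations}
\[
X_i=X_j,\qquad X_i+X_j=X_k+X_l,\qquad\text{and, if $q=3$,}\quad X_i+X_j+X_k=0,
\]
where the indices are distinct. Let $\cL$ be the set of these relations, with
equivalent equations counted once. Then $|\cL|=(q-1)\kappa$, any two relations are
linearly independent over $\F_q$, and the coefficients of each relation sum to zero.
By inclusion and exclusion, the number of rainbow tuples is $S(q^m)$, where
\[
S(t)=\sum_{\mathcal K\subseteq\cL}(-1)^{|\mathcal K|}\,t^{\,s-\rank\mathcal K}.
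\]

\begin{theorem}\label{thm:main}
For every $s\ge4$ there is $r_0$ such that, for $r\ge r_0$ and $N=(q-1)r+1$,
\[
\rho(s,r)\le\frac{S(N)}{N^s-N}.
\]
Equality holds if and only if $N$ is a power of $q$.
\end{theorem}

For $s=4$ and $s=5$ the rainbow tuples are the affinely independent ones, and the
theorem says that
\[
\rho(4,r)\le\frac{4(r-1)(r-4)}{4r^2+6r+3}
\qquad\text{and}\qquad
\rho(5,r)\le\frac{(r-1)(r-3)(r-7)}{(r+2)(r^2+2r+2)}
\]
for large $r$, with equality exactly for $r=(3^m-1)/2$ and $r=2^m-1$, respectively.
In the cases of equality we also obtain an exact result for finite graphs.

\begin{theorem}\label{thm:exact}
Let $s\ge4$, let $m$ be sufficiently large, and put $N=q^m$ and $r=(N-1)/(q-1)$. For
every $n\ge2$, an $r$-edge-colored $K_n$ has at most
\[
\frac{S(N)}{s!}\cdot\frac{n^s-n}{N^s-N}
\]
rainbow copies of $K_s$. Equality holds if and only if $n$ is a power of $N$ and the
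coloring is given by Construction~\ref{constr}.
\end{theorem}

The arithmetic of $r$ is visible already in the leading term of $1-\rho(s,r)$. The
next theorem shows in particular that $r(1-\rho(s,r))$ does not converge.

\begin{theorem}\label{thm:asym}
Let $s\ge4$. Along a sequence of values of $r$ tending to infinity,
$r(1-\rho(s,r))\to\kappa$ if and only if $(q-1)r=(1+o(1))q^{m(r)}$ for some integers
$m(r)$.
\end{theorem}

We have not tried to compute $r_0$. Our results do not cover small numbers of
colors, such as $r=\binom s2$.

Earlier work on Problem~\ref{prob} for $s\ge4$ concerns lower bounds. De Silva et
al.~\cite{DSTTYY} showed that the uniformly random coloring is not optimal for
$r=\binom s2$. Sun~\cite{Sun} extended this to every graph that contains a cycle and
every admissible number of colors. A different problem arises if one counts the
copies of one fixed rainbow coloring of $K_s$. Then the iterated blow-up of that
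coloring is optimal for $s\ge11$, by a theorem of Cairncross, Mizgerd and
Mubayi~\cite{CMM}; see Mubayi and Razborov~\cite{MR} for tournaments. These results
belong to the theory of inducibility started by Pippenger and Golumbic~\cite{PG},
where iterated blow-ups are now known to be extremal for several explicit families,
see for instance~\cite{KW}. In Theorem~\ref{thm:main}, the object being blown up is
much larger than the graph being counted, and it has to be recovered from the coloring.

Our basic inequality is a sum of squares on four vertices, of the kind systematized
by Razborov~\cite{Raz}. It is small enough to check by hand. To recover the affine
space we pass from an approximate group law to an exact one. This type of argument
goes back to the self-correction of Blum, Luby and Rubinfeld~\cite{BLR}; see Gowers
and Long~\cite{GL} for approximately associative operations. For $q=2$, the
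error-free form of our reconstruction is a lemma of Keevash and Sudakov~\cite{KS}.
For $q=3$ we use point reflections, as in Hall's work on Steiner triple
systems~\cite{Hall}. From~\cite{BHLPVY} we take the separate treatment of miscolored
pairs and exceptional vertices, and the blow-up argument that transfers uniqueness
from large to small~$n$.

\section{Notation}

We fix $s\ge4$ and write $\rho=\rho(s,r)$ and $N=(q-1)r+1$. A coloring of $K_n$ is
\emph{extremal} if it has $F(n)$ rainbow copies of $K_s$. Substituting an extremal
coloring of $K_t$ for every vertex of an extremal coloring of $K_n$ gives
$F(nt)\ge t^sF(n)+nF(t)$. Letting $t\to\infty$, we obtain
\begin{equation}\label{subst}
s!\,F(n)\le\rho\,(n^s-n)\qquad\text{for all } n\ge0 .
\end{equation}
In particular, $\rho\ge S(N)/(N^s-N)$ when $N$ is a power of $q$.

Implicit constants depend only on $s$. The notation $o(\cdot)$ refers to
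$r\to\infty$, and it is uniform over all $n\ge r^2$ and all extremal colorings.
Unless stated otherwise, random elements are uniform and independent. The
\emph{measure} of a set of vertices, or of ordered tuples, is its probability. We write
\emph{whp} for ``with probability $1-o(1)$'' and use \emph{almost all} in the same
sense. A random element is \emph{nearly uniform} if its law is within total variation
distance $o(1)$ of the uniform law.

We also use partial colorings $\chi$, in which some pairs of the vertex set $V$ have
no color. An equation between colors always requires both sides to be defined.
A coloring of $K_n$ is regarded as defined on all of $V^2$, by giving the pairs $xx$
the first color. For a partial coloring with $r$ colors, let
\[
d_g(x)=\Pr_y(\chi(xy)=g),\qquad d(x)=\sum_g d_g(x),\qquad
p_g=\E\, d_g(x),\qquad p=\E\, d(x).
\]
The \emph{imbalance} of $\chi$ is $I=\E\sum_g(d_g(x)-d(x)/r)^2$. By convexity,
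\begin{equation}\label{jensen}
\sum_g(p_g-p/r)^2\le I .
\end{equation}
We put $\theta(x,y)=\Pr_z(\chi(xz)=\chi(yz))$.

A \emph{collision} in a tuple $(x_1,\dots,x_s)$ is a set $\{e,f\}$ of two distinct
pairs of indices such that the two corresponding pairs of vertices have the same
color. It is \emph{disjoint} if $e\cap f=\emptyset$. Otherwise it is \emph{adjacent},
and $e\triangle f$ is its \emph{base}. In a coloring of $K_n$, a tuple spans a rainbow
$K_s$ exactly when it has no collision. For a quadruple of vertices,
$Y\in\{0,1,2,3\}$ denotes its number of disjoint collisions. We put $Y_0=5-q$. In the
affine coloring, four distinct points always have $Y\in\{0,Y_0\}$.

\section{Outline of the proof of Theorem~\ref{thm:main}}

By convexity, every possible collision has probability at least $1/r$. A coloring can
therefore have many rainbow cliques only if its collisions come in bunches. In an
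extremal coloring, only three kinds of bunches have probability of order $1/r$. They
come from two vertices that look alike to the others, from a monochromatic triangle,
and from the three perfect matchings of a quadruple. In Lemma~\ref{lem:psi} we weight
the collisions so that each bunch has total weight at most $1$. This gives
$1-\rho\ge\kappa/r-O(r^{-3/2})$.

If this bound is nearly attained, then the vertices fall into about $N$ groups of near
twins (Claim~\ref{cl:points}). On these groups we find about $N$ involutions that
nearly preserve the coloring (Claim~\ref{cl:refl}). They play the role of the maps
$x\mapsto a-x$. Their pairwise products, taken up to small errors, form the
translation group of an affine space (Claim~\ref{cl:group}).

The error $O(r^{-3/2})$ is far larger than the contribution of the recursion in
Construction~\ref{constr}, which has order $r^{1-s}$. So in Section~\ref{sec:proof} we
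do not estimate the error itself. We compare it with the corresponding error for the
affine coloring. The difference is negligible compared with a quantity $D$ that
measures the distance from a balanced blow-up (Claims~\ref{cl:tangled}
and~\ref{cl:weights}). On the other hand, the slack in Lemma~\ref{lem:psi} is at least
a constant multiple of $D$ (Claim~\ref{cl:linear}). This yields a recursive inequality
for $F(n)$ with no error term.

\section{Collisions and affine spaces}

In this section we find the leading term of $1-\rho$ and the approximate structure of
the colorings that attain it.

\begin{proposition}\label{prop:stab}
Let $\chi$ be an extremal coloring on $n\ge r^2$ vertices.
\begin{itemize}
\item[(a)] A random $s$-tuple has a collision with probability at least
$\kappa/r-O(r^{-3/2})$.
\item[(b)] Suppose that this probability is at most $(\kappa+o(1))/r$. Then there are
a space $A=\F_q^m$ of order $Q=(1+o(1))N$, a map $\lambda_0\colon V\to A$, and an
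injection $\psi_0$ from almost all directions of $A$ to the colors, with the following
properties. Every fiber of $\lambda_0$ has measure at most $2/Q$, the point
$\lambda_0x$ is nearly uniform for a random vertex $x$, and whp
$\chi(xy)=\psi_0([\lambda_0x-\lambda_0y])$.
\end{itemize}
\end{proposition}

\subsection{A weighted count of collisions}

Let $Z_1$ and $Z_2$ be the numbers of adjacent and of disjoint collisions in a tuple.
For $s=4$, let $Z_3$ be the number of pairs of adjacent collisions with a common base.
Define
\[
\Psi=\begin{cases}
\frac13Z_1+\frac13Z_3+\frac56Z_2-\frac23\binom{Z_2}2&\text{if }s=4,\\[3pt]
\frac1{s-2}Z_1+\frac13Z_2&\text{if }s\ge5,
\end{cases}
\qquad\quad
R=\Psi-\mathbf 1[\text{there is a collision}].
\]
A tuple is \emph{tangled} if it has collisions $\{e,f\}$ and $\{e',f'\}$ with
$e'\triangle f'\not\subseteq e\cup f$.

Consider a tuple that has a collision and is not tangled. If it has a disjoint
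collision, then every collision uses the same four indices. If it has two adjacent
collisions with different bases, then every collision uses the three indices in the
union of these bases. So there are three possibilities, with the following values of
$\Psi$.
\[
\begin{array}{l|c|c}
\text{collisions}&s=4&s\ge5\\\hline
j\text{ adjacent ones with a common base}&\frac13,\ 1\quad(j=1,2)&j/(s-2)\\[2pt]
\text{those of one monochromatic triangle}&1&3/(s-2)\\[2pt]
j\text{ disjoint ones on one quadruple}&\frac56,\ 1,\ \frac12\quad(j=1,2,3)&j/3
\end{array}
\]
We call such a tuple \emph{defective} if it is of the first kind with $j<s-2$, or of
the third kind with $j\ne Y_0$.

Let $\mu_{uv}(g,g')=\Pr_x(\chi(xu)=g,\ \chi(xv)=g')$, and put
\[
\beta=\E_{u,v}\sum_{g,g'}\mu_{uv}(g,g')^2=\E\,\theta(x,y)^2,\qquad
\beta'=\E_{u,v}\sum_{g,g'}\mu_{uv}(g,g')\,\mu_{uv}(g',g).
\]
Thus $\beta$ is the probability of two given adjacent collisions with a common base,
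and $\beta'$ is the probability of two given disjoint collisions on one quadruple.
Note that
\begin{equation}\label{square}
2(\beta-\beta')=\E_{u,v}\sum_{g,g'}\bigl(\mu_{uv}(g,g')-\mu_{uv}(g',g)\bigr)^2\ge0 .
\end{equation}
Write $\kappa=\kappa_1+\kappa_2$, where $(\kappa_1,\kappa_2)$ is $(4,\frac52)$ for $s=4$
and $(\binom s2,\binom s4)$ for $s\ge5$.

\begin{lemma}\label{lem:psi}
In every partial coloring with $r$ colors we have $|R|=O(1)$ on all tuples, $R\le0$ on
tuples that are not tangled, and $R\le-\frac1{2s}$ on defective tuples. Moreover,
\begin{equation}\label{Epsi}
\E\Psi\ \ge\ \frac{\kappa_1\E\,d(x)^2+\kappa_2p^2}{r}+\kappa_1I
+2(\beta-\beta')\mathbf 1[s=4],
\end{equation}
with equality if $I=0$.
\end{lemma}

\begin{proof}
The first sentence follows from the table. A given adjacent collision has probability
$\E\sum_gd_g(x)^2=\E\,d(x)^2/r+I$, and there are $(s-2)\binom s2$ possible ones. A given
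disjoint collision has probability $\sum_gp_g^2\ge p^2/r$, and there are $3\binom s4$
possible ones. For $s=4$ we also have $\E Z_3=6\beta$ and $\E\binom{Z_2}2=3\beta'$.
This gives \eqref{Epsi}, and the case of equality follows from \eqref{jensen}.
\end{proof}

The next lemma is an instance of Zykov symmetrization~\cite{Zyk}.

\begin{lemma}\label{lem:reg}
There is $K=K(s)$ such that every vertex $x$ of an extremal coloring with $n\ge r^2$
satisfies
\[
\sum_gd_g(x)^2\le K/r,\qquad \max_gd_g(x)\le\sqrt{K/r},\qquad \E_y\,\theta(x,y)\le K/r .
\]
\end{lemma}

\begin{proof}
Comparison with a random coloring shows that a random tuple has a collision with
probability $O(1/r)$. Replacing one vertex by a copy of another cannot increase the
number of rainbow cliques. Hence the numbers of rainbow cliques through any two
vertices differ by at most $\binom{n-2}{s-2}$. So the probability of a collision is
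still $O(1/r)$ if we condition on $x_1=x$. The first and third quantities are
conditional probabilities of particular collisions, and the second bound follows from
the first.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:stab}}

Consider two collisions as in the definition of a tangled tuple, and an index
$i\in(e'\triangle f')\setminus(e\cup f)$. The collision $\{e,f\}$ has probability at most
$K/r$. Given all entries except $x_i$, the collision $\{e',f'\}$ has probability at
most $\sqrt{K/r}$. So a tuple is tangled with probability $O(r^{-3/2})$, and
Lemma~\ref{lem:psi} gives
\[
\Pr(\text{collision})\ge\frac\kappa r+\kappa_1I+2(\beta-\beta')\mathbf 1[s=4]
+\frac{\Pr(\text{defective})}{2s}-O(r^{-3/2}).
\]
This proves (a).

Now assume the hypothesis of (b). Then $I=o(1/r)$, and a tuple is tangled or defective
with probability $o(1/r)$. Let $\theta'(x,y)=\Pr_z(\chi(xz)=\chi(yz)\ne\chi(xy))$. We have
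\begin{equation}\label{small}
\Pr(Y\notin\{0,Y_0\})=o(1/r),\qquad \E\,\theta'(1-\theta)=o(1/r),\qquad
\E\,\theta^2(1-\theta)=o(1/r).
\end{equation}
Indeed, the first two expressions are probabilities of events on four vertices that
force a tuple to be tangled or defective. The third estimate follows from the second,
because $\theta\le\theta'+\sqrt{K/r}$ and $\E\theta\le K/r$. By \eqref{jensen} we have
$\E Y=(3+o(1))/r$, and so $3\beta'=\E\binom Y2=\frac{Y_0-1}2\E Y+o(1/r)=(3+o(1))/N$.
We already know that $\beta-\beta'=o(1/r)$ if $s=4$. If $s\ge5$, the same follows from
$\beta'\le\beta\le\E\theta=1/r+I$. Hence
\begin{equation}\label{beta}
\beta=(1+o(1))/N\qquad\text{and}\qquad\beta'=(1+o(1))/N .
\end{equation}

Given $P\subseteq V$, we call its elements \emph{points}. A \emph{line} is a copy of
$K_q$ that is a connected component of one of the color classes of $\chi$ on $P$. Two
distinct lines share at most one point.

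\begin{claim}\label{cl:points}
There are a set $P$ of $(1+o(1))N$ points and a map $x\mapsto\bar x$ from almost all
of $V$ onto $P$, with all fibers of measure $(1+o(1))/N$, such that
\begin{itemize}
\item[(a)] whp $\chi(xy)=\chi(\bar x\bar y)$;
\item[(b)] almost all pairs of points lie in a line;
\item[(c)] only $o(N^3)$ quadruples of distinct points have $Y\notin\{0,Y_0\}$.
\end{itemize}
\end{claim}

\begin{proof}
Call $x$ and $y$ \emph{twins} if $\theta(x,y)>1/2$, and let $w(x)$ be the measure of the
twins of $x$. Two vertices $u,v$ partition $V$ into \emph{cells} according to the value of
$(\chi(xu),\chi(xv))$. Let $w_{uv}(x)$ be the measure of the cell of $x$. For random
$x,y,u,v$, the probability that exactly one of the statements ``$x,y$ are twins'' and
``$x,y$ share a cell'' holds is at most $8\,\E\,\theta^2(1-\theta)$. Hence
$\E|w_{uv}(x)-w(x)|=o(1/N)$.

Let $w'_{uv}(x)$ be the measure of the vertices $y$ with
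\begin{equation}\label{para}
\chi(xu)=\chi(yv)\quad\text{and}\quad\chi(xv)=\chi(yu).
\end{equation}
By the Cauchy--Schwarz inequality, \eqref{square} and \eqref{beta},
$\E|w'_{uv}(x)-w_{uv}(x)|\le\sqrt{2\beta(\beta-\beta')}=o(1/N)$. Put
$W(x)=\E_{u,v}w'_{uv}(x)$, so that $\E|W-w|=o(1/N)$. Condition \eqref{para} is invariant
under cyclic shifts of $(x,u,y,v)$. Therefore also $W(u)=\E_{x,v}w'_{uv}(x)$, which gives
$\E|W-\E w|=o(1/N)$. Since $\E w=\beta+o(1/N)$, we conclude that
$\E|w_{uv}(x)-1/N|=o(1/N)$.

By Markov's inequality we can fix $u,v$ so that each of
\[
\E_x|w_{uv}(x)-1/N|,\quad
\Pr(x,y\text{ are twins in different cells}),\quad
\E\bigl[(1-\theta(x,y))\mathbf 1[x,y\text{ share a cell}]\bigr]
\]
is $o(1/N)$. Almost all vertices lie in cells of measure $(1+o(1))/N$. From each of these
cells choose a random representative. Let $P$ be the set of representatives, and let
$\bar x$ be the representative of the cell of $x$.

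On average over this choice, (a) fails with probability $o(1)$. This follows from the
third estimate by replacing first $x$ and then $y$. By \eqref{small}, the expected
number of quadruples in (c) is $o(N^3)$. The expected number of triples of distinct
points with $\chi(xz)=\chi(yz)\ne\chi(xy)$ is at most
\[
(1+o(1))N^3\bigl(2\,\E\,\theta'(1-\theta)+\Pr(x,y\text{ are twins in different cells})\bigr)=o(N^2).
\]
Fix representatives for which all three quantities have these orders of magnitude.

It remains to prove (b). Let $\deg_g(x)$ be the degree of a point $x$ in color $g$ on $P$.
We have $\E\sum_g|d_g(x)-1/r|\le\sqrt{rI}=o(1)$. By (a), this implies
$\sum_{x\in P}\sum_g|\deg_g(x)-(q-1)|=o(N^2)$. Since degrees are integers, only $o(N^2)$
pairs of points have an end whose degree in the color of the pair is not $q-1$. This
proves (b) for $q=2$. For $q=3$ we use in addition that only $o(N^2)$ monochromatic
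paths with two edges fail to close to a monochromatic triangle.
\end{proof}

It follows from (b) that for almost all choices of a point and a color, a line of that
color passes through that point. In particular, the color of a random pair of points is
nearly uniform.

We now define a family $\Sigma$ of $(1+o(1))N$ involutions of $P$. For $q=2$ and a color
$g$, let $\sigma_g$ swap the two points of every line of color $g$. For $q=3$ and a point
$a$, let $\sigma_a$ swap $x$ and $x'$ whenever $\{a,x,x'\}$ is a line. All other points
are fixed. Two distinct points are swapped by exactly one member of $\Sigma$ if they lie
in a line, and by none otherwise. Hence $(x,\sigma x)$ is nearly uniform on $P^2$ for
random $x\in P$ and $\sigma\in\Sigma$. Conversely, a random pair $(x,y)$ whp determines a
member $\sigma$ that swaps it, and $(x,\sigma)$ is nearly uniform.

\begin{claim}\label{cl:refl}
For random $x,y\in P$ and $\sigma,\sigma',\tau\in\Sigma$, the following hold whp.
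\begin{itemize}
\item[(a)] $\chi(\sigma x,\sigma y)=\chi(x,y)$.
\item[(b)] $\chi(\sigma x,\sigma'x)=\chi(\sigma y,\sigma'y)$.
\item[(c)] The permutation $\sigma'\tau\sigma$ agrees on almost all points with a member
of $\Sigma$. This member is nearly uniform.
\end{itemize}
\end{claim}

\begin{proof}
Let $q=2$. If three entries of a random quadruple form a nearly uniform triple, then whp
the quadruple is not among those of Claim~\ref{cl:points}(c). Whp the quadruple
$(x,\sigma x,y,\sigma y)$ consists of distinct points and has a disjoint collision. So it
has $Y=3$, which gives (a). By (a), the same argument applies to
$(\sigma x,\sigma y,\sigma'x,\sigma'y)$, and this gives (b).

Let $q=3$. Call two distinct lines $L,L'$ of the same color \emph{parallel} if each of the
nine pairs between them lies in a line, and $Y=2$ for each of the nine quadruples with two
points on each line. By Claim~\ref{cl:points}, only $r\cdot o(N^2)+o(N^3)=o(N^3)$ pairs of
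distinct lines of the same color are not parallel. Suppose that $L$ and $L'$ are parallel.
Two incident pairs between them have different colors, since otherwise they would span a
third line sharing two points with $L$ or $L'$. So the color classes between $L$ and $L'$
are matchings. They have nine edges in total, and they contain nine pairs of edges, one for
each quadruple. Thus they are three perfect matchings.

Take random points $a,x,y$. Whp there are distinct lines $L=\{a,x,x'\}$ and
$M=\{a,y,y'\}$, a line $L'\ni y$ parallel to $L$, and a line $M'\ni x$ parallel to $M$.
Between $L$ and $L'$, the matching that contains $ay$ joins $x$ to a point $u$. As $xu$ has
the color of $M$, the point $u$ is the unique common point of $L'$ and $M'$. The matching
that contains $xy$ does not contain $au$, because $\{a,x,y,u\}$ has $Y=2$. Therefore
$\chi(x'u)=\chi(xy)$. By symmetry, $\chi(y'u)=\chi(xy)$. The pair $x'u$ lies in a line,
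which must then be $\{u,x',y'\}$. So $\chi(x'y')=\chi(xy)$, which is (a). For random
points $a,b,x$ we have whp $\sigma_ax=\sigma_xa$ and $\sigma_bx=\sigma_xb$. Hence (a) gives
$\chi(\sigma_ax,\sigma_bx)=\chi(ab)$, and (b) follows.

We prove (c) for both values of $q$. Call a triple $(x,u,v)$ of points \emph{regular} if
some $\sigma\in\Sigma$ swaps $u$ and $v$, and no point $y\notin\{u,v,\sigma x\}$ satisfies
\eqref{para}. Almost all triples are regular. Indeed, whp $\sigma$ exists, the point
$\sigma x$ satisfies \eqref{para} by (a), and the pairs $\{\sigma x,u\}$ and
$\{\sigma x,v\}$ lie in lines. Another solution $y$ would lie on both lines. They would
then coincide and contain four points.

For random $x,y,\sigma,\sigma'$, the triple $(\sigma x,\sigma y,\sigma'x)$ is nearly
uniform, and so whp regular. By (a) and (b), whp the point $\sigma'y$ solves \eqref{para}
for this triple. So the member $\tau$ that swaps $\sigma y$ and $\sigma'x$ also swaps
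$\sigma x$ and $\sigma'y$. In other words, $\alpha=\sigma'\tau\sigma$ swaps $x$ and $y$.
Here $(\sigma,\sigma',\tau,x)$ is nearly uniform. Consequently, $\alpha^2x=x$ holds whp
also for independent $\sigma,\sigma',\tau,x$.

Now take these four elements and $y$ independently. By three applications of (a), whp
$\chi(\alpha y,\alpha x)=\chi(y,x)$, and likewise
$\chi(\alpha y,x)=\chi(\alpha y,\alpha^2x)=\chi(y,\alpha x)$. The triple $(y,x,\alpha x)$ is
nearly uniform, and so whp regular. Thus whp the member of $\Sigma$ that swaps $x$ and
$\alpha x$ sends $y$ to $\alpha y$. This member is nearly uniform and does not depend on
$y$, which proves (c).
\end{proof}

\begin{claim}\label{cl:group}
There are an abelian group $A$ of order $(1+o(1))N$, an injection $\pi$ from almost all of
$P$ to $A$, and a map $\xi$ from $A$ to the colors, such that
$\chi(xy)=\xi(\pi y-\pi x)$ for almost all $x,y\in P$.
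\end{claim}

\begin{proof}
The distance between two permutations of $P$ is the fraction of points on which they
differ. It is invariant under multiplication on either side. Distinct members of $\Sigma$
agree only at common fixed points. By Claim~\ref{cl:refl}(c), we can choose $\zeta=o(1)$ and
delete $o(N)$ members of $\Sigma$ so that two properties hold. First, distinct members are
at distance at least $1-\zeta$. Second, almost all pairs $(\sigma,\sigma')$ are \emph{good},
meaning that for all but a $\zeta$-fraction of $\tau\in\Sigma$, the product
$\sigma\sigma'\tau$ is within $\zeta$ of some $\tau'\in\Sigma$. The partial map
$\tau\mapsto\tau'$ is injective, so $(\sigma',\sigma)$ is then good too.

Let $\cG$ be the set of products $\sigma\sigma'$ over good pairs. It contains the identity
and is closed under inverses. Let $\cG^j$ be the set of products of $j$ members of $\cG$. If
$\alpha\in\cG^4$, then for all but a $4\zeta$-fraction of $\tau$, the product $\alpha\tau$ is
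within $4\zeta$ of some $\tau'\in\Sigma$. Again $\tau\mapsto\tau'$ is injective. Using one
$\tau$ for two members of $\cG^4$, we see that their distance is either $O(\zeta)$ or
$1-O(\zeta)$. So being at distance $O(\zeta)$ is an equivalence relation on $\cG^4$.

Every $\alpha\in\cG^4$ is equivalent to a member of $\cG^2$. Indeed, $\alpha$ is within
$4\zeta$ of $\tau'\tau=(\tau'\sigma)(\sigma\tau)$, and for random $\tau$ and $\sigma$ both
factors are whp in $\cG$. Let $A$ be the set of equivalence classes of $\cG^2$, and multiply
classes by composing representatives. This is well defined and associative, because in each
case the two members of $\cG^2$ to be compared are within $O(\zeta)$ of each other. So $A$ is
a group. Each class is close to $\tau'\tau$ for $(1-o(1))|\Sigma|$ pairs $(\tau,\tau')$, and
no pair serves two classes. Hence $|A|\le(1+o(1))N$.

Choose $\tau_0\in\Sigma$ and $x_0\in P$ at random, and fix a typical outcome. For almost all
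$\tau$ the pair $(\tau,\tau_0)$ is good and $\tau x_0\ne x_0$. For these $\tau$, let
$\pi(\tau x_0)$ be the class of $\tau\tau_0$. This is an injection from almost all of $P$ to
$A$, so $|A|=(1+o(1))N$. By Claim~\ref{cl:refl}(c), for almost all $\tau,\tau'$ the product
$\tau\tau_0\tau'$ is within $o(1)$ of its inverse $\tau'\tau_0\tau$. Then the classes of
$\tau\tau_0$ and $\tau'\tau_0$ commute. Thus more than half of the elements of $A$ commute
with more than half of $A$. These elements are central, and so $A$ is abelian. We write it
additively.

For $\gamma\in A$ fix a representative $\alpha$, and let $\xi(\gamma)$ be a most common value
of $\chi(z,\alpha z)$ over $z\in P$. Let $x=\tau x_0$ and $y=\tau'x_0$. For almost all
$\tau,\tau'$, Claim~\ref{cl:refl}(b) gives $\chi(xy)=\chi(z,\tau'\tau z)$ for almost all $z$.
Since $\tau'\tau=(\tau'\tau_0)(\tau\tau_0)^{-1}$ represents $\pi y-\pi x$, the claim follows.
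\end{proof}

Identify almost all of $P$ with almost all of $A$ by means of $\pi$. Call $\gamma\ne0$
\emph{typical} if for almost all $a\in A$ the pair $\{a,a+\gamma\}$ lies in a line of color
$\xi(\gamma)$. Almost all $\gamma$ are typical. For such $\gamma$ and almost all $a$, the
points $a,a+\gamma,\dots,a+q\gamma$ lie on one line, so $\gamma$ has order at most $q$. If
$q=3$, the order is not $2$, because disjoint pairs inside disjoint triples cover at most two
thirds of the points. So almost all elements of $A$ have order $q$, and $A\cong\F_q^m$.

For typical $\gamma$, the line of color $\xi(\gamma)$ through almost every $a$ is
$a+\langle\gamma\rangle$. Hence two typical elements have the same color if and only if they
have the same direction, and $\psi_0([\gamma])=\xi(\gamma)$ defines the required injection.
Put $\lambda_0x=\pi(\bar x)$ whenever this is defined, and spread the remaining $o(n)$
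vertices evenly over $A$. By Claim~\ref{cl:points}(a), this completes the proof of
Proposition~\ref{prop:stab}.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\varphi(t)=S(t)/t^s$. This is a polynomial in $1/t$ of the form
$1-(q-1)\kappa/t+O(t^{-2})$. Throughout this section, $r$ is large and satisfies
\begin{equation}\label{assume}
\rho\ge\frac{S(N)}{N^s-N},\qquad\text{that is,}\qquad \rho\ge\varphi(N)+\rho N^{1-s}.
\end{equation}
By \eqref{subst}, this holds whenever $N$ is a power of $q$. We have to show that
\eqref{assume} is an equality and that $N$ is a power of $q$.

Let $\chi$ be an extremal coloring on $n\ge r^2$ vertices. A random tuple has a collision with
probability at most $1-\rho+O(1/n)\le(\kappa+o(1))/r$. So Proposition~\ref{prop:stab} provides
$A$, $Q$, $\lambda_0$ and $\psi_0$. Let $r'=(Q-1)/(q-1)$ be the number of directions. We first
adjust $\lambda_0$ and $\psi_0$.

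For $x\in V$ and $a\in A$, put
$\agr_x(a)=\Pr_y\bigl(\chi(xy)=\psi_0([\lambda_0y-a])\bigr)$. Since $\psi_0$ is injective,
$\sum_a\agr_x(a)\le q-1$. Let $\eps\in(0,\frac14)$ be a constant to be fixed shortly. Call $x$
\emph{normal} if $\agr_x(a)\ge1-\eps$ for some $a$. In that case let $\lambda x$ be such an
$a$, taking $a=\lambda_0x$ if possible. Otherwise call $x$ \emph{exceptional} and let
$\lambda x=\lambda_0x$. Then $\lambda=\lambda_0$ on almost all vertices.

The fibers of $\lambda$ are called \emph{classes}. Let $w(a)$ be the measure of
$\lambda^{-1}(a)$, let $\eta=w-1/Q$, and write $\|\eta\|^2=\sum_a\eta(a)^2$. Two normal
vertices of one class have $\theta\ge1/2$, so by Lemma~\ref{lem:reg} the normal vertices of a
class have measure at most $2K/r$. Hence
\begin{equation}\label{classes}
\max_aw(a)\le K_1/Q\qquad\text{and}\qquad\sum_a|\eta(a)|=o(1),
\end{equation}
where $K_1\ge1$ depends only on $s$. We fix $\eps=1/(40K_1)$. By \eqref{classes},
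$\sum_aw(a)w(a+v)=(1+o(1))/Q$ uniformly in $v\in A$.

A pair $xy$ is \emph{crossing} if $\lambda x\ne\lambda y$, and then its direction is
$[\lambda x-\lambda y]$. The pairs of any one direction have measure $(1+o(1))/r$. Let
$\psi(h)$ be a most common color among the pairs of direction $h$. Then $\psi=\psi_0$ on almost
all directions. For each color in the image of $\psi$ choose one preimage, and call the chosen
directions \emph{labeled}. Put
\[
b=\sum_g\bigl||\psi^{-1}(g)|-1\bigr|\ \ge\ |r-r'| .
\]
This counts the unlabeled directions together with the colors missed by $\psi$, so $b=o(r)$. A
crossing pair is \emph{right} if its direction $h$ is labeled and its color is $\psi(h)$. Other
crossing pairs are \emph{wrong}, and $\delta=o(1)$ denotes their measure. Two right pairs have
the same color if and only if they have the same direction.

By \eqref{classes}, the value of $\agr_x(a)$ changes by $o(1)$, uniformly in $x$ and $a$, if it
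is computed from $\lambda$ and the labeled directions. In particular, at every normal vertex a
fraction of at least $1-2\eps$ of the pairs is right.

Let $\chi^*$ be the restriction of $\chi$ to the crossing pairs. Let $\chi^0$ be the partial
coloring that gives each crossing pair its direction. From now on $d_g$, $d$, $p_g$, $p$ and $I$
refer to $\chi^*$. Let $\nu$ be the probability that four random vertices lie in distinct classes
and have $Y\notin\{0,Y_0\}$. Every such quadruple contains a wrong pair. Finally, put
\[
D=I+\delta/r+b/r^2 .
\]

\begin{claim}\label{cl:linear}
$D=O(I+\nu)$.
\end{claim}

\begin{proof}
Let $\omega$ be the measure of the exceptional vertices. Call a crossing pair of direction $h$ a
\emph{minority pair} if its color is not $\psi(h)$, and let $\delta'$ be the measure of these
pairs. Since $\delta\le\delta'+2b/r$, it suffices to prove that
\[
\omega/r=O(\nu),\qquad \delta'/r=O(\nu+\omega/r),\qquad b/r^2=O(I+\delta'/r).
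\]

\emph{Exceptional vertices.} Fix an exceptional vertex $x$, and take random vertices $y,z$. By
Lemma~\ref{lem:reg} and the Cauchy--Schwarz inequality, whp $\chi(xy)$ avoids any given set of
$o(r)$ colors. So whp $\chi(xy)=\psi(h)$ for a labeled direction $h$ in which almost all pairs are
right. Choose $v\in h$, and then a random vertex $z'$ in the class $\lambda z+v$. By
\eqref{classes}, whp this class has measure at least $1/(2Q)$. Given $y$ and $v$, the vertex $z'$
is nearly uniform, and $(z,z')$ is nearly uniform among the pairs with
$\lambda z'-\lambda z=v$. Thus whp $x,y,z,z'$ lie in distinct classes and the pairs $yz$, $yz'$,
$zz'$ are right. In this case $\chi(xy)=\chi(zz')$, and the other two possible disjoint
collisions read
\[
\chi(xz)=\psi\bigl([\lambda z-(\lambda y-v)]\bigr),\qquad
\chi(xz')=\psi\bigl([\lambda z'-(\lambda y+v)]\bigr).
\]
Given $y$ and $v$, these have probabilities $\agr_x(\lambda y-v)+o(1)$ and
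$\agr_x(\lambda y+v)+o(1)$. Each is at most $1-\eps+o(1)$.

For $q=2$, the event $Y=Y_0$ requires both collisions. For $q=3$ it requires one of them, and we
check that whp one of the two probabilities is $o(1)$. At most $2Q^{1/4}$ points $a$ have
$\agr_x(a)\ge Q^{-1/4}$, and the points $\lambda y\pm v$ determine $\lambda y$. So both are of this
kind with probability $O(Q^{-1/2})$.

In both cases, our quadruple is counted by $\nu$ with probability at least $\eps-o(1)$. When the
class of $z'$ has measure at least $1/(2Q)$, the outcome $(y,z,z')$ has probability at most
$2Q/n^3$. Therefore $\nu\ge\omega\eps/(3Q)$.

\emph{Minority pairs.} Let $xy$ be a minority pair with normal ends, and let
$v=\lambda y-\lambda x$. The pairs $(z,z')$ with $\lambda z'-\lambda z=v$ have measure
$(1+o(1))/Q$, and at least half of them have a color other than $\chi(xy)$. Those for which one of
$xz,xz',yz,yz'$ is not right have measure at most $4\cdot2\eps K_1/Q=1/(5Q)$. This leaves measure
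at least $1/(4Q)$. For each remaining pair, the four classes are distinct,
$\chi(xz)=\chi(yz')$, and $\chi(xy)\ne\chi(zz')$. If $q=3$, then also $\chi(xz')\ne\chi(yz)$,
since $[v'+v]\ne[v'-v]$ for $v'=\lambda z-\lambda x$. So $Y\notin\{0,Y_0\}$, and we obtain
$\nu\ge(\delta'-2\omega)/(4Q)$.

\emph{Colors.} Let $g$ be a color with $j=|\psi^{-1}(g)|\ne1$. If $j=0$, let $\delta_g=p_g$; all
crossing pairs of color $g$ are then minority pairs. If $j\ge2$, let $\delta_g$ be the measure of
the minority pairs with direction in $\psi^{-1}(g)$. In both cases
$|p_g-p/r|\ge|j-1|/(2r)-\delta_g$, and $\sum_g\delta_g\le2\delta'$. Using
$t^2\ge t/(2r)-1/(16r^2)$ and \eqref{jensen}, we get $I\ge3b/(16r^2)-\delta'/r$.
\end{proof}

\begin{claim}\label{cl:eta}
The probability that a given collision occurs in $\chi^*$ and involves a wrong pair is $O(D)$.
Moreover, $\|\eta\|^2=O(D)$.
\end{claim}

\begin{proof}
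Let $\tilde d_g(x)$ be the part of $d_g(x)$ that comes from wrong pairs, and let
$B=\E\sum_g\tilde d_g(x)d_g(x)$. Since $\E\sum_g\tilde d_g(x)^2\le B$, the Cauchy--Schwarz
inequality gives $B\le\delta/r+\sqrt{BI}$. So $B\le2\delta/r+I$. This proves the first statement
for adjacent collisions. For disjoint collisions, use $p_g$ and \eqref{jensen} in the same way.

Let $d^0_h(x)$ be the color degrees of $\chi^0$, and let $I^0$ be its imbalance with respect to its
$r'$ colors. Then $I^0\le\E\sum_h(d_h^0(x)-d(x)/r)^2$. As $d_h^0(x)=O(1/r)$, the unlabeled
directions contribute $O(b/r^2)$. For labeled $h$ and $g=\psi(h)$ we have
$d_h^0=d_g-\tilde d_g+\hat d_h$, where $\hat d_h(x)$ is the measure of the wrong pairs of direction
$h$ at $x$. Also $\E\sum_h\hat d_h(x)^2=O(\delta/r)$. Hence $I^0=O(D)$.

It remains to show that $I^0=(1+o(1))\|\eta\|^2$. For $\lambda x=a$, expanding the squares gives
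\[
\sum_h\bigl(d^0_h(x)-d(x)/r'\bigr)^2
=\|\eta\|^2+(q-2)\sum_{v\in A}\eta(a+v)\eta(a-v)+O(\eta(a)^2).
\]
Average this with the weights $w(a)=1/Q+\eta(a)$. The last term contributes $O(\|\eta\|^2/Q)$. For
$q=3$, the middle term sums to zero over $a$, and it is at most $\|\eta\|^2$ in absolute value. So
it contributes $o(\|\eta\|^2)$ by \eqref{classes}.
\end{proof}

We say that a tuple of vertices satisfies a relation of $\cL$ if its image under $\lambda$ does.

\begin{claim}\label{cl:tangled}
The probability that a random tuple contains a wrong pair, and in addition is tangled in $\chi^*$ or
satisfies two relations, is $o(D)$.
\end{claim}

\begin{proof}
Fix the two vertices of a wrong pair. A nonzero linear combination of relations that involves only
these two positions says that their classes coincide, which is false. So two relations that can hold
together determine the classes of two further entries in terms of the rest. By \eqref{classes}, the
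tuples with a wrong pair and two relations have measure $O(\delta/r^2)=o(D)$.

Now consider collisions $\{e,f\}$ and $\{e',f'\}$, where $f'=\{i,j\}$ and
$i\notin e\cup f\cup e'$. If $\{e,f\}$ involves a wrong pair, we expose $x_i$ last. By
Claim~\ref{cl:eta} and Lemma~\ref{lem:reg}, the probability is $O(Dr^{-1/2})$.

So assume that $e$ and $f$ are right. Then some relation $\ell$ supported in $e\cup f$ holds. If
$e'$ and $f'$ are right too, they yield a second relation, which involves $i$, and we are in the case
already treated. So assume that $\{e',f'\}$ involves a wrong pair. If $\ell$ involves an index outside
$e'\cup f'$, we expose that entry last and get $O(D/r)$.

Otherwise $\ell$ is supported in $e'\cup\{j\}$. It is not supported in $e'$, because $e'$ is crossing.
So $j\notin e'$, and $\ell$ involves $j$. If $e'$ is wrong, we expose $e'$, then $x_j$, then $x_i$, and
get $O(\delta r^{-3/2})$. If $e'$ is right, then $f'$ is wrong, and we expose it first. This determines
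the direction of $e'$. The coefficients of $\ell$ on $e'$ have a nonzero sum, so only $O(1)$ choices
remain for the classes of the two ends of $e'$. This gives $O(\delta/r^2)$.
\end{proof}

Let $R^*$ and $R^0$ be the function $R$ for $\chi^*$ and for $\chi^0$.

\begin{claim}\label{cl:weights}
$\E R^0=\kappa(1-1/Q)^2/r'-1+\varphi(Q)+Q^{1-s}+o(D)$.
\end{claim}

\begin{proof}
The value of $\E R^0$ depends only on $w$. Suppose first that $\eta=0$. Then $I^0=0$. Also
$\beta=\beta'$ for $\chi^0$, by the symmetry $x\mapsto u+v-x$ of $A$. So
$\E\Psi=\kappa(1-1/Q)^2/r'$ by Lemma~\ref{lem:psi}. A tuple has no collision in $\chi^0$ exactly when it
satisfies no relation or lies in one class. This has probability $\varphi(Q)+Q^{1-s}$, so the formula
holds with no error term.

We now estimate the effect of $\eta$. The value of $R^0$ depends only on which relations hold. If
exactly one relation holds, then the tuple has $s-2$ collisions with a common base, or $Y_0$ disjoint
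collisions, or (for $s=4$) a monochromatic triangle. It has no other collisions. In each case $\Psi=1$.
So $R^0=0$ unless at least two relations hold.

By inclusion and exclusion, $R^0$ is thus a combination of $O(1)$ indicators, with coefficients $O(1)$,
of solution sets $L\subseteq A^s$ of at least two relations. The probability of such a set is
\[
\frac{|L|}{Q^s}\;\E_{X\in L}\prod_{i=1}^s\bigl(1+Q\eta(X_i)\bigr),
\qquad\text{where } |L|\le Q^{s-2}.
\]
Each $X_i$ is uniform on $A$, because $L$ is invariant under translations. So the terms linear in $\eta$
vanish. By \eqref{classes} and the Cauchy--Schwarz inequality, every term of the expanded product with
at least two factors $Q\eta$ has expectation $O(Q\|\eta\|^2)$. Hence $\eta$ changes $\E R^0$ by
$O(\|\eta\|^2/Q)$, which is $o(D)$ by Claim~\ref{cl:eta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On tuples with no wrong pair, $R^*=R^0$. Consider a tuple that has a wrong pair and is not counted in
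Claim~\ref{cl:tangled}. It has $R^0=0$ and $R^*\le0$. If its first four entries are counted by $\nu$,
then it is defective. Therefore
\[
\E R^*\le\E R^0-\frac\nu{2s}+o(D).
\]
Since $d(x)=1-w(\lambda x)$, both $\E\,d(x)^2$ and $p^2$ equal $(1-1/Q)^2+O(\|\eta\|^2)$. By
Lemma~\ref{lem:psi} and Claim~\ref{cl:eta}, the coloring $\chi^*$ has
$\E\Psi\ge\kappa(1-1/Q)^2/r+\kappa_1I-o(D)$. Let $z$ be the probability that a tuple has no collision in
$\chi^*$, so that $z=1-\E\Psi+\E R^*$. Claims~\ref{cl:linear} and~\ref{cl:weights} give a constant
$c=c(s)>0$ with
\[
z\le\varphi(Q)+Q^{1-s}+\kappa\Bigl(1-\frac1Q\Bigr)^2\Bigl(\frac1{r'}-\frac1r\Bigr)-2cD .
\]

The probability $z$ counts all rainbow tuples and all tuples inside one class. Applying \eqref{subst} to
each class, we get
\[
\frac{s!\,F(n)}{n^s}\le z-\sum_aw(a)^s+\rho\sum_aw(a)^s-\rho n^{1-s}
\le z-(1-\rho)Q^{1-s}-\rho n^{1-s}.
\]
By the mean value theorem, $\varphi(N)+\rho N^{1-s}-\varphi(Q)-\rho Q^{1-s}$ equals
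$(\kappa+o(1))(r-r')/r^2$. The same is true of $\kappa(1-1/Q)^2(1/r'-1/r)$. As $|r-r'|/r^2\le D$, these
two expressions differ by $o(D)$. We arrive at
\begin{equation}\label{main}
s!\,F(n)+\rho n\le n^s\bigl(\varphi(N)+\rho N^{1-s}-cD\bigr).
\end{equation}

For large $r$, the number $Q$ is the power of $q$ closest to $N$, so it does not depend on $n$. Letting
$n\to\infty$ in \eqref{main} gives
\[
\rho\le\varphi(N)+\rho N^{1-s}-c\,|r-r'|/r^2 .
\]
Together with \eqref{assume}, this shows that $r=r'$, hence $N=Q$, and that \eqref{assume} is an equality.
\end{proof}

\section{Extremal colorings}

It remains to identify the cases of equality for finite $n$, and the values of $r$ for which the leading
term $\kappa/r$ is attained.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Theorem~\ref{thm:main}, $\rho=S(N)/(N^s-N)$, so the bound is \eqref{subst}. Call a coloring of $K_n$
\emph{tight} if it has $\rho(n^s-n)/s!$ rainbow cliques. The affine coloring is tight. Substituting tight
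colorings of $K_t$ for the vertices of a tight coloring of $K_n$ gives a tight coloring, because
$t^s(n^s-n)+n(t^s-t)=(nt)^s-nt$. So Construction~\ref{constr} is tight.

Conversely, let $\chi$ be a tight coloring on $n\ge2$ vertices. If $n\ge r^2$, then \eqref{main} forces
$D=0$. Hence there are no wrong pairs, and $\eta=0$ by Claim~\ref{cl:eta}. So $\chi$ has $N$ classes of
equal size, and the pairs between them follow the affine coloring.

If $n<r^2$, substitute a large coloring from Construction~\ref{constr} for every vertex. The result is
tight, so it has such classes. Two vertices that replace the same vertex of $\chi$ have
$\theta\ge1-1/n\ge1/2$, while vertices in different classes have $\theta\le3/N$. So the classes are unions
of the substituted sets, and $\chi$ itself has such classes.

In both cases, a rainbow clique lies in one class or meets $s$ classes. There are $S(N)(n/N)^s/s!$ cliques
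of the second kind. It follows that the coloring of every class is tight, and induction on $n$ finishes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
If $r(1-\rho)\to\kappa$, then Proposition~\ref{prop:stab}(b) applies with $n=r^2$ and gives
$(q-1)r=(1+o(1))q^m$. Conversely, suppose that $r'=(q^m-1)/(q-1)$ is $(1+o(1))r$. Take a balanced blow-up of
the affine coloring of $\F_q^m$. If $r<r'$, merge $r'-r$ disjoint pairs of colors. This adds $o(1/r)$ to the
probability of a collision, so $1-\rho\le(\kappa+o(1))/r$. Proposition~\ref{prop:stab}(a) gives the matching
lower bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHLPVY}
J.~Balogh, P.~Hu, B.~Lidick\'y, F.~Pfender, J.~Volec, and M.~Young.
Rainbow triangles in three-colored graphs.
\emph{J. Combin. Theory Ser. B}, 126:83--113, 2017.

\bibitem{BLR}
M.~Blum, M.~Luby, and R.~Rubinfeld.
Self-testing/correcting with applications to numerical problems.
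\emph{J. Comput. System Sci.}, 47:549--595, 1993.

\bibitem{CMM}
E.~Cairncross, C.~Mizgerd, and D.~Mubayi.
Inducibility of rainbow graphs. arXiv preprint, 2024.

\bibitem{DSTTYY}
J.~De~Silva, X.~Si, M.~Tait, Y.~Tun\c{c}bilek, R.~Yang, and M.~Young.
Anti-Ramsey multiplicities.
\emph{Australas. J. Combin.}, 73:357--371, 2019.

\bibitem{EH}
P.~Erd\H os and A.~Hajnal.
On Ramsey like theorems. Problems and results.
In \emph{Combinatorics (Proc. Conf. Combinatorial Math., Oxford, 1972)}, pages 123--140, 1972.

\bibitem{GL}
W.~T. Gowers and J.~Long.
Partial associativity and rough approximate groups.
\emph{Geom. Funct. Anal.}, 30:1583--1647, 2020.

\bibitem{Hall}
M.~Hall, Jr.
Automorphisms of Steiner triple systems.
\emph{IBM J. Res. Develop.}, 4:460--472, 1960.

\bibitem{KS}
P.~Keevash and B.~Sudakov.
On a hypergraph Tur\'an problem of Frankl.
\emph{Combinatorica}, 25:673--706, 2005.

\bibitem{KW}
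A.~Kiem and F.~Wei.
Explicit fractalizers: prime-order Paley graphs and other Cayley graphs.
arXiv:2609.33526, 2026.

\bibitem{MR}
D.~Mubayi and A.~Razborov.
Polynomial to exponential transition in Ramsey theory.
\emph{Proc. Lond. Math. Soc.}, 122:69--92, 2021.

\bibitem{PG}
N.~Pippenger and M.~C. Golumbic.
The inducibility of graphs.
\emph{J. Combin. Theory Ser. B}, 19:189--203, 1975.

\bibitem{Raz}
A.~A. Razborov.
Flag algebras.
\emph{J. Symbolic Logic}, 72:1239--1282, 2007.

\bibitem{Sun}
Y.~Sun.
Rainbow common graphs must be forests. arXiv preprint.

\bibitem{Zyk}
A.~A. Zykov.
On some properties of linear complexes.
\emph{Mat. Sbornik N.S.}, 24(66):163--188, 1949.

\end{thebibliography}

\end{document}
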